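\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pa}{Pa}
\DeclareMathOperator{\Fa}{Fa}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\let\hat\widehat

\title{Efficient Estimation of Total Effects without Linearity:\\ The Exact Smoothness Threshold of a Causal Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
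\maketitle

\begin{abstract}
A causal directed acyclic graph without hidden variables identifies every total effect, and its conditional independences can lower the semiparametric variance bound. We determine when this bound can be attained, for an arbitrary graph with continuous and discrete variables and with no parametric assumption. Suppose the joint density is bounded away from zero and is H\"older smooth of order $s$. The \emph{overlap width} $w$ of the graph is the largest number of continuous coordinates shared by two families (a vertex together with its parents), where certain nested pairs are not counted. We prove that all interventional means, under point or joint intervention, can be estimated efficiently and uniformly over the model if and only if $s>w/4$. The threshold involves neither the number of variables nor the size of the families. Above it, we give an explicit efficient estimator built from higher-order $U$-statistics. Strictly below it, there is an interventional mean for which efficiency at a single smooth law rules out uniform root-$n$ consistency.
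\end{abstract}

\noindent\textbf{Keywords:} causal inference, g-formula, semiparametric efficiency, higher-order influence function, Bayesian network

\section{Introduction}\label{sec:intro}

A causal graphical model consists of a directed acyclic graph (DAG) $\g$ and, for each vertex $v$, a conditional density $p_v$ of $X_v$ given its parents. Under causal sufficiency the joint density is $\prod_v p_v$, and the law after an intervention is obtained by replacing the factors of the treated vertices \citep{robins1986}. Every total effect is then a functional of the observed distribution. Because that distribution obeys conditional independences, the same effect can usually be written in many ways, and the resulting estimators differ in variance.

\citet{guo2022} asked for one method that applies to every identified effect and has the smallest asymptotic variance. They found one for linear structural equation models, with optimality among functions of the sample covariance. They also pointed out that the problem changes once linearity is dropped: independences that are useless in the linear model can then reduce the variance by an arbitrarily large factor \citep{rotnitzky2020}. In the nonparametric model the variance bound is known, but it has not been known when the bound can be reached. Some smoothness is needed \citep{robins1997}. The usual assumption is that every $p_v$ can be estimated faster than $n^{-1/4}$, which requires smoothness above half the dimension of the largest family. We ask for three properties at once.
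\begin{description}
\item[Completeness.] The method should cover every graph and every point or joint intervention.
\item[Efficiency.] It should attain the bound for all regular estimators, uniformly over the model.
\item[Minimal smoothness.] It should do so whenever any method can.
\end{description}

Our main result (Theorem~\ref{thm:main}) meets all three for densities that are H\"older smooth of order $s$. Efficient estimation of all interventional means is possible exactly when $s>w/4$, where $w$ is an integer obtained by comparing the families of $\g$ two at a time. The difficulty thus comes from the coordinates that two mechanisms \emph{share}, and not from the number of coordinates on which one mechanism depends. For example, if all variables are scalar and no two families share more than one vertex, then $s>1/4$ suffices, whatever the number of variables, the in-degree or the treewidth. We also obtain the exact threshold for the collection of all total effects on a given outcome, and for a single total effect in many graphs (Corollaries~\ref{cor:outcome} and~\ref{cor:single}).

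The result concerns what is statistically possible. The estimator is explicit, but it has many terms and we make no claim about its performance at moderate sample sizes.

Section~\ref{sec:related} describes earlier work and Section~\ref{sec:prelim} sets up the model and defines $w$. Section~\ref{sec:repr} represents the effect recursively in terms of the family marginals, and Section~\ref{sec:estimator} turns this into an estimator. Section~\ref{sec:efficiency} proves the main result. Individual effects and examples are treated in Section~\ref{sec:single}. The remaining proofs are in the Appendix.

\section{Related work}\label{sec:related}

For linear models, efficient covariate adjustment is due to \citet{henckel2022}, and \citet{guo2022} went beyond adjustment. For nonparametric DAG models, \citet{rotnitzky2020} studied optimal adjustment and the efficient influence function under a point intervention, and \citet{guo2023} characterized the variables that can be discarded without changing the bound. Tangent spaces and efficient influence functions in the presence of hidden variables are studied by \citet{bhattacharya2022}, \citet{phung2026}, \citet{nabi2026} and, for finite state spaces, \citet{wei2026}. This literature identifies the bound. For continuous variables, attaining it is left to conditions on nuisance rates, as in \citet{vanderlaan2011} and \citet{chernozhukov2018}.

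That information bounds can be unattainable was shown by \citet{ritov1990}. For integral functionals of a density, the critical smoothness is a quarter of the dimension \citep{bickel1988,birge1995,kerkyacharian1996}. The closest precedent for our theorem concerns adjustment for a $d$-dimensional covariate in an otherwise unrestricted model. There, root-$n$ estimation requires the smoothness exponents of the propensity score and the outcome regression to sum to at least $d/2$ \citep{robins2009}, and higher-order influence functions give efficient estimators when the inequality is strict \citep{robins2008,robins2017,liu2017}. See \citet{liu2026} and \citet{zhang2026} for recent developments on bilinear forms and general treatment models. In that setting these results are finer than ours, since they allow different exponents for different functions. We know of no earlier threshold for general graphs. For the different problem of estimating the whole density of a Markov random field, \citet{vandermeulen2024} obtain rates in terms of another graph parameter.

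We borrow three ideas. Estimating the terms of a Taylor expansion from independent subsamples is classical; see \citet{koltchinskii2023} for a general treatment. Discarding products of basis terms whose combined resolution is too high is used by \citet{kerkyacharian1996} and \citet{robins2008}. Our lower bound uses the random bump perturbations of \citet{birge1995} and \citet{robins2009}. The new ingredients are an expansion of the g-formula in which no two factors share more than $w$ coordinates, a variance bound showing that these pairwise overlaps control interactions of every order, and a matching obstruction in every graph.

\section{Causal graphs, total effects and efficiency}\label{sec:prelim}

\subsection{Nonparametric models under causal sufficiency}

Let $\g$ be a DAG on $V=[m]:=\{1,\dots,m\}$, numbered so that edges point from smaller to larger vertices. The \emph{family} of $v$ is $\Fa(v)=\Pa(v)\cup\{v\}$, and $\An(v)$ is the set of ancestors of $v$, including $v$. The variable $X_v$ takes values in $\X_v$, which is either a cube $[0,1]^{d_v}$ with $d_v\ge1$, or a finite set with at least two elements, in which case $d_v=0$. Put $d(S)=\sum_{v\in S}d_v$ and $d=d(V)$. All densities and integrals are with respect to the uniform \emph{probability} measure on $\X=\prod_v\X_v$ or on its factors. Integrating over a variable that does not appear therefore changes nothing.

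Let $\PP_\g$ be the set of laws whose density is bounded above and away from zero and factorizes as $p=\prod_v p_v(x_v\mid x_{\Pa(v)})$. We call the $p_v$ \emph{kernels}. For $s>0$ let $r=\lceil s\rceil-1$. The norm $\|h\|_{C^s}$ is the maximum of the supremum norms of the partial derivatives of $h$ up to order $r$ and the $(s-r)$-H\"older seminorms of those of order $r$, over all values of the finite variables. For $M>1$, the model is
\[
\PP(s,M)=\{P\in\PP_\g:\ 1/M\le p\le M,\ \|p\|_{C^s}\le M\}.
\]
The density $\mu_v$ of $X_{\Fa(v)}$ obeys the same three bounds. We observe $n$ independent copies of $X$, with empirical measure $\Pn$.

\subsection{Interventions and total effects}

For $A\subseteq V$ and a bounded measurable $f$, the estimand is the \emph{interventional mean}
\begin{equation}\label{eq:psi}
\psi(P)=\int f(x)\prod_{v\notin A}p_v(x_v\mid x_{\Pa(v)})\dd x .
\end{equation}
If $f=y(x_Y)\prod_{u\in A}q_u(x_u)$ for bounded densities $q_u$, this is the g-formula for the mean of $y(X_Y)$ when each treatment $X_u$ is drawn from $q_u$. For finite treatments, $q_u=|\X_u|\one\{x_u=a_u\}$ gives $\E[y(X_Y)\mid\mathrm{do}(X_A=a)]$. Dynamic regimes are obtained by letting $q_u$ depend on earlier variables, total effects by taking differences, and observational means by taking $A=\emptyset$. We fix a set $T\subseteq V$ of vertices on which one may intervene, and consider all $A\subseteq T$.

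\subsection{The efficiency bound}

The tangent space of $\PP_\g$ at $P$ is the orthogonal sum over $v$ of the spaces of square integrable functions $h_v(X_{\Fa(v)})$ with $\E[h_v\mid X_{\Pa(v)}]=0$; see, e.g., \citet{rotnitzky2020}. Put $F=f/\prod_{u\in A}p_u$. When $p_v$ is replaced by $p_v(1+th_v)$, the derivative of $\psi$ in $t$ is $\E[Fh_v]$ if $v\notin A$ and zero otherwise. Hence the efficient influence function is
\begin{equation}\label{eq:eif}
\varphi_P=\sum_{v\notin A}\big(\E[F\mid X_{\Fa(v)}]-\E[F\mid X_{\Pa(v)}]\big),
\end{equation}
and the variance bound is $\sigma^2(P)=\E\varphi_P^2$.

\begin{definition}
An estimator $\hat\psi$ is \emph{efficient at $P$} if $\sqrt n\,(\hat\psi-\psi(P)-\Pn\varphi_P)\to0$ in probability under $P$. It is \emph{uniformly efficient} if this convergence is uniform over $\PP(s,M)$.
\end{definition}

Efficiency at $P$ is equivalent to being regular at $P$ with limit law $\mathcal N(0,\sigma^2(P))$ \citep[Lemma 25.23]{vandervaart1998}.

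\subsection{Overlap width}

For distinct vertices $u,v$, let $d_{uv}=d(\Fa(u)\cap\Fa(v))$. Say that $u$ is \emph{nested} in $v$ if $\Fa(u)\subseteq\Fa(v)$. This forces $u\in\Pa(v)$ and so $u<v$.

\begin{definition}[Overlap width]\label{def:width}
A pair $u<v$ is \emph{exempt} if $u$ is nested in $v$ and $u\notin T$. The \emph{overlap width} $w=w(\g,T)$ is the maximum of $d_{uv}$ over the pairs that are not exempt, and is zero if there are none.
\end{definition}

Write $u\prec v$ if $u$ is nested in $v$ and $d(\Fa(u))>w$. This is a strict partial order. For $U\subseteq V$, let $\max U$ denote the set of $\prec$-maximal elements of $U$.

\begin{lemma}\label{lem:forest}
\begin{enumerate}
\item[(i)] If $u\ne v$ are incomparable under $\prec$, then $d_{uv}\le w$.
\item[(ii)] Let $U=[t]\setminus A$ with $A\subseteq T$. Then the sets $\{u:u\preceq r\}$, $r\in\max U$, partition $U$.
\end{enumerate}
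\end{lemma}

The proof is in Appendix~\ref{apx:graph}.

\section{Recursive representation}\label{sec:repr}

Throughout Sections~\ref{sec:repr}--\ref{sec:upper} we fix $A\subseteq T$ and $f$ with $|f|\le1$. Positive constants $C$ and $c$, and the constants in $O(\cdot)$, depend only on $\g$, $\X$, $T$, $s$, $M$ and the tuning constants $k,\gamma$ introduced below. We write $\|\cdot\|$ for the supremum norm.

\subsection{From family marginals to kernels}

The marginals $\mu_v$ are linear in $P$, so we want to express $\psi$ through them. Simply writing $p_v=\mu_v/\int\mu_v\dd x_v$ would create a numerator and a denominator that share all of $\Pa(v)$. The following recursion avoids this.

Let $\mathcal U$ be the set of tuples $\nu=(\nu_1,\dots,\nu_m)$, where $\nu_v$ is a measurable function of $x_{\Fa(v)}$ with values in $[1/(2M),2M]$. In particular $\mu\in\mathcal U$. For $t\in V$ and $v\notin A$, put
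\[
L_t=(\max[t])\setminus\{t\},\qquad L_v^A=\big(\max([v]\setminus A)\big)\setminus\{v\},
\]
and define, recursively in $t$,
\begin{equation}\label{eq:Z}
Z_t(\nu)=\Big(\int\prod_{r\in L_t}\nu_rZ_r(\nu)\dd x_{V\setminus\Fa(t)}\Big)^{-1},
\qquad
H_v(\nu)=Z_v(\nu)\prod_{r\in L_v^A}\nu_rZ_r(\nu).
\end{equation}
Empty products equal one. By induction, $Z_t(\nu)$ is a function of $x_{\Pa(t)}$ with values in $[1/C,C]$, and $H_v(\nu)$ is a function of $x_{[v-1]}$.

\begin{lemma}\label{lem:recursion}
For $P\in\PP(s,M)$ and $v\notin A$, we have $\mu_vH_v(\mu)=\prod_{u\in[v]\setminus A}p_u$.
\end{lemma}
\begin{proof}
Let $K_t=\prod_{u\preceq t}p_u$, which is a function of $x_{\Fa(t)}$. By Lemma~\ref{lem:forest}(ii) with $A=\emptyset$, the density of $X_{[t]}$ is $K_t\prod_{r\in L_t}K_r$. Integrating gives $\mu_t=K_t\int\prod_{r\in L_t}K_r\dd x_{V\setminus\Fa(t)}$. By induction on $t$, it follows that $K_t=\mu_tZ_t(\mu)$. Hence $\mu_vH_v(\mu)=K_v\prod_{r\in L_v^A}K_r$, and Lemma~\ref{lem:forest}(ii) gives the claim.
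\end{proof}

Next define $Q_m(\nu)=f$ and, for $v=m,\dots,1$,
\[
Q_{v-1}(\nu)=\int Q_v(\nu)\dd x_v\quad(v\in A),\qquad
Q_{v-1}(\nu)=\frac{\int Q_v(\nu)\,\nu_v\dd x_v}{\int\nu_v\dd x_v}\quad(v\notin A).
\]
Then $Q_v(\nu)$ is a function of $x_{[v]}$ bounded by one, and $Q_0(\nu)$ is a number. For $v\notin A$ let $g_v(\nu)=Q_v(\nu)-Q_{v-1}(\nu)$, and put
\begin{equation}\label{eq:phi}
\varphi(\nu)=\sum_{v\notin A}\int g_v(\nu)H_v(\nu)\dd x_{V\setminus\Fa(v)} .
\end{equation}

\begin{proposition}[Recursive form]\label{prop:identity}
Let $P\in\PP(s,M)$, $\nu\in\mathcal U$ and $e=\mu-\nu$. Then
\begin{align}
\psi(P)&=Q_0(\nu)+\sum_{v\notin A}\int g_v(\nu)\,e_v\,H_v(\nu+e)\dd x,\label{eq:identity}\\
\E_P\varphi(\nu)&=\sum_{v\notin A}\int g_v(\nu)\,e_v\,H_v(\nu)\dd x.\label{eq:linear}
\end{align}
Moreover, $\|\varphi(\nu)-\varphi_P\|\le C\|e\|$, where $\|e\|=\max_v\|e_v\|$.
\end{proposition}
\begin{proof}
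Let $I_v=\int Q_v(\nu)\prod_{u\in[v]\setminus A}p_u\dd x$, so that $I_0=Q_0(\nu)$ and $I_m=\psi(P)$. If $v\in A$, then $I_v=I_{v-1}$. If $v\notin A$, then $\int p_v\dd x_v=1$ and Lemma~\ref{lem:recursion} give $I_v-I_{v-1}=\int g_v(\nu)\mu_vH_v(\mu)\dd x$. By construction $\int g_v(\nu)\nu_v\dd x_v=0$, and $H_v$ does not depend on $x_v$. So $\mu_v$ may be replaced by $e_v$, which proves \eqref{eq:identity}. The same replacement in $\E_P\varphi(\nu)=\sum_{v\notin A}\int g_v(\nu)\mu_vH_v(\nu)\dd x$ proves \eqref{eq:linear}.

The map $\nu\mapsto\varphi(\nu)$ is composed of finitely many sums, products, integrals and quotients of bounded functions, with denominators at least $1/C$. It is therefore Lipschitz on $\mathcal U$, and it remains to show that $\varphi(\mu)=\varphi_P$. Fix $v\notin A$ and let $W_v=1/\prod_{u\in A,\,u<v}p_u$. By Lemma~\ref{lem:recursion}, $\mu_vH_v(\mu)$ is $W_v$ times the density of $X_{[v]}$. So the $v$th term of $\varphi(\mu)$ is $\E[W_vg_v(\mu)\mid X_{\Fa(v)}]$. Integrating out the later variables shows that
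\[
W_vQ_v(\mu)=\E[F\mid X_{[v]}],\qquad W_vQ_{v-1}(\mu)=\E[F\mid X_{[v-1]}].
\]
Since $X_v$ is independent of $X_{[v-1]}$ given $X_{\Pa(v)}$, this term equals the $v$th term of \eqref{eq:eif}.
\end{proof}

\subsection{Expansion into narrow diagrams}

We now expand \eqref{eq:identity} in powers of $e$, keeping track of which variables the factors share.

\begin{definition}
A \emph{diagram} with $l\ge0$ \emph{legs} is an expression
\begin{equation}\label{eq:diagram}
N(e)(x)=\int B(x,z)\prod_{i=1}^l e_{t_i}(y_i)\dd z .
\end{equation}
Here $z$ is a finite list of further copies of the variables $x_1,\dots,x_m$, the \emph{weight} $B$ is a bounded function, and $t_1,\dots,t_l\in V$ need not be distinct. For each $u\in\Fa(t_i)$, the argument $y_i$ contains either $x_u$ or one of the copies of $x_u$ in $z$. The entries of $x$ are called \emph{free}. The diagram is
\begin{itemize}
\item \emph{narrow} if the variables common to any two legs have total dimension at most $w$;
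\item \emph{light} if it is narrow and the free variables of each leg have total dimension at most $w$;
\item \emph{closed} if it involves no free variable.
\end{itemize}
\end{definition}

Consider a map $\rho(\nu,e)$ with values in the bounded functions of $x$, defined whenever $\nu$ and $\nu+e$ lie in $\mathcal U$. We say it has \emph{light expansions} if, for every $k\ge1$, it equals a sum of at most $C$ light diagrams with fewer than $k$ legs, plus a remainder of norm at most $C\|e\|^k$. The legs must not depend on $(\nu,e)$, and the weights must depend only on $\nu$ and be bounded by $C$. Setting $e=0$ shows that the diagrams without legs sum to $\rho(\nu,0)$. Since $\|e\|\le2M$, a diagram with $k$ or more legs can always be moved into the remainder.

\begin{lemma}\label{lem:light}
For every $t\in V$, the map $Z_t(\nu+e)$ has light expansions.
\end{lemma}
\begin{proof}
To multiply two diagrams, give their integration variables distinct names. A leg of one and a leg of the other then share only free variables. Hence a product of light diagrams is light, and maps with light expansions are closed under sums and products.

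They are also closed under reciprocals, provided $\rho\ge1/C$. Indeed, let $\rho_0=\rho(\nu,0)$ and $\rho_1=\rho-\rho_0$. Then $\rho_1$ has light expansions, $\|\rho_1\|\le C\|e\|$, and
\[
\frac1\rho=\sum_{l<k}\frac{(-\rho_1)^l}{\rho_0^{l+1}}+\frac{(-\rho_1)^k}{\rho_0^k\,\rho}.
\]

Now argue by induction on $t$. The product $\prod_{r\in L_t}Z_r(\nu+e)$ has light expansions. Multiplying one of its diagrams by $\prod_{r\in L_t}(\nu_r+e_r)$ yields diagrams with new legs $e_r(x_{\Fa(r)})$, at most one for each $r\in L_t$. The elements of $L_t$ are incomparable, so two new legs share dimension at most $w$ by Lemma~\ref{lem:forest}(i). A new leg and an old leg share only free variables of the old leg, which have dimension at most $w$. So the diagrams are narrow. After integrating over $x_{V\setminus\Fa(t)}$, the free variables of the new leg $e_r$ have dimension $d_{rt}$, and $d_{rt}\le w$ because $r$ and $t$ are incomparable. The old legs gain no free variables. Thus $1/Z_t(\nu+e)$ has light expansions, and so does its reciprocal.
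\end{proof}

\begin{proposition}\label{prop:expansion}
For $k\ge2$ and $\nu\in\mathcal U$, there is a list $\mathcal D_k(\nu)$ of at most $C$ closed narrow diagrams, each with between $2$ and $k$ legs and with weight bounded by $C$, such that for every $P\in\PP(s,M)$ and $e=\mu-\nu$,
\[
\psi(P)=Q_0(\nu)+\E_P\varphi(\nu)+\sum_{N\in\mathcal D_k(\nu)}N(e)+O(\|e\|^k).
\]
The list does not depend on $P$.
\end{proposition}
\begin{proof}
The $v$th integrand in \eqref{eq:identity} is the product of $g_v(\nu)\,e_v\prod_{r\in L_v^A}(\nu_r+e_r)$ and $Z_v(\nu+e)\prod_{r\in L_v^A}Z_r(\nu+e)$. The second factor has light expansions by Lemma~\ref{lem:light}. The vertices in $L_v^A\cup\{v\}$ are pairwise incomparable, so the legs contributed by the first factor keep the diagrams narrow, as in the preceding proof. Integrating over $x$ closes them. Every diagram contains the leg $e_v$. Those with no other leg sum to $\int g_v(\nu)e_vH_v(\nu)\dd x$, and these terms add up to $\E_P\varphi(\nu)$ by \eqref{eq:linear}. Diagrams with more than $k$ legs go into the remainder.
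\end{proof}

\section{A higher-order estimator}\label{sec:estimator}

For $S\subseteq V$ and $j\ge0$, divide the continuous coordinates of $\X_S$ into dyadic cubes of side $2^{-j}$. Let $\Pi_j$ be the $L^2$ projection onto the functions that are, on each cube and for each value of the finite variables, polynomials of degree less than $s$ in each coordinate. Put $\Delta_0=\Pi_1$ and $\Delta_j=\Pi_{j+1}-\Pi_j$ for $j\ge1$. We use the same symbols for the integral kernels of these operators. For $a,b\in[0,1]$, let $U_j(a,b)=2^j$ if $a$ and $b$ lie in the same dyadic interval of length $2^{-j}$, and $U_j(a,b)=0$ otherwise. Then
\begin{equation}\label{eq:proj}
|\Pi_j(y,y')|+|\Delta_j(y,y')|\le C\prod_{\iota}U_j(y_\iota,y'_\iota),
\qquad
\|h-\Pi_jh\|\le C2^{-sj}\|h\|_{C^s},
\end{equation}
where $\iota$ runs over the scalar continuous coordinates. The first bound follows by writing $\Pi_j$ in rescaled Legendre polynomials and using $U_{j+1}\le2U_j$. It makes $\Pi_j$ and $\Delta_j$ uniformly bounded in the supremum norm, and the second bound then follows from Taylor's theorem on each cube.

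Suppose $s>w/4$. Fix $\gamma$ with $1/(2s)<\gamma<2/w$, where $2/0=\infty$, and set
\[
n_0=\lceil\sqrt n\,\rceil,\qquad j_0=\Big\lceil\frac{\log_2n}{8(d+s)}\Big\rceil,\qquad k=\Big\lceil\frac{8(d+s)}s\Big\rceil,\qquad J=\lfloor\gamma\log_2n\rfloor .
\]

\begin{definition}[Higher-order estimator]\label{def:estimator}
Compute $\hat\psi$ in three steps.
\begin{enumerate}
\item From the first $n_0$ observations, the \emph{pilot sample}, form $\tilde p=n_0^{-1}\sum_{i\le n_0}\Pi_{j_0}(\cdot,X^{(i)})$. Let $\hat p=\tilde p$ if $\tilde p$ takes all its values in $[1/(2M),2M]$, and $\hat p=1$ otherwise. Let $\hat\mu_v=\int\hat p\dd x_{V\setminus\Fa(v)}$, so that $\hat\mu\in\mathcal U$.
\item Let $\mathbb P'$ be the empirical measure of the other $n-n_0$ observations. Choose among them $k$ disjoint blocks of size $n'=\lfloor(n-n_0)/k\rfloor$, with empirical measures $\mathbb P^{1},\dots,\mathbb P^{k}$. Put
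\[
\hat e^{\,i}_{t,j}(y)=\mathbb P^{i}\Delta_j(y,X_{\Fa(t)})-(\Delta_j\hat\mu_t)(y).
\]
For a closed diagram $N(e)=\int B(z)\prod_{i=1}^le_{t_i}(y_i)\dd z$ in $\mathcal D_k(\hat\mu)$, let
\begin{equation}\label{eq:Nhat}
\hat N=\sum_{j_1+\dots+j_l\le J}\int B(z)\prod_{i=1}^l\hat e^{\,i}_{t_i,j_i}(y_i)\dd z .
\end{equation}
\item Return $\displaystyle\hat\psi=Q_0(\hat\mu)+\mathbb P'\varphi(\hat\mu)+\sum_{N\in\mathcal D_k(\hat\mu)}\hat N$.
\end{enumerate}
\end{definition}

The first two terms of $\hat\psi$ form a one-step estimator. The pilot $\hat p$ ignores the graph and converges slowly; the terms $\hat N$ remove the bias that this causes.

\section{Efficiency theory}\label{sec:efficiency}

\begin{theorem}[Smoothness threshold for efficiency]\label{thm:main}
Let $\g$ be any DAG, $T\subseteq V$, $s>0$, $M>1$ and $w=w(\g,T)$. Uniformly efficient estimators of \eqref{eq:psi} exist for all $A\subseteq T$ and all bounded $f$ if and only if $s>w/4$. More precisely, the following hold.
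\begin{enumerate}
\item[(i)] If $s>w/4$, then for all $A\subseteq T$, all $|f|\le1$ and all $n\ge C$, the estimator of Definition~\ref{def:estimator} satisfies
\[
\sup_{P\in\PP(s,M)}\E_P\big(\hat\psi-\psi(P)-\Pn\varphi_P\big)^2\le Cn^{-1-c}.
\]
\item[(ii)] If $s\le w/4$, there are $A\subseteq T$ and a smooth $f$ with the following property. For every estimator $\hat\psi$ that is efficient at the uniform law $P_0$, there are laws $P^{(n)}\in\PP(s,M)$, whose densities converge uniformly to that of $P_0$, under which
\begin{equation}\label{eq:biased}
\sqrt n\,\big(\hat\psi-\psi(P^{(n)})\big)\to_d\mathcal N\big(b,\sigma^2(P_0)\big)\quad\text{with }b\ne0.
\end{equation}
If $s<w/4$, then $|b|$ can be made arbitrarily large, so $\hat\psi$ is not uniformly root-$n$ consistent.
\end{enumerate}
\end{theorem}

A uniformly efficient estimator would satisfy \eqref{eq:biased} with $b=0$, so (i) and (ii) give the stated equivalence. We prove (i) in Section~\ref{sec:upper} and (ii) in Section~\ref{sec:lower}.

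\subsection{Attaining the bound}\label{sec:upper}

From now on $e=\mu-\hat\mu$ and $\varepsilon=2^{-sj_0}$. Note that $\varepsilon\le n^{-s/(8(d+s))}$ and $\varepsilon^k\le1/n$. The following routine lemma is proved in Appendix~\ref{apx:asymp}.

\begin{lemma}\label{lem:pilot}
For $n\ge C$ and $P\in\PP(s,M)$, there is an event $\mathcal E$, determined by the pilot sample, with $P(\mathcal E^c)\le Cn\exp(-cn^{1/4})$. On $\mathcal E$ we have, for all $t$ and $j$,
\[
\|e_t\|\le C\varepsilon,\qquad\|\Delta_je_t\|\le C\min(\varepsilon,2^{-sj}),\qquad e_t=\sum_{j\ge0}\Delta_je_t\ \text{ uniformly}.
\]
\end{lemma}

The next lemma explains why only pairwise overlaps enter the threshold.

\begin{lemma}\label{lem:overlap}
Let $I$ be a nonempty set of at most $k$ legs of a closed narrow diagram. For levels $j_i\ge0$ and independent variables $y_i'\in\X_{\Fa(t_i)}$, $i\in I$, let
\[
\Theta(y'_I)=\int\prod_{i\in I}|\Delta_{j_i}(y_i,y_i')|\dd z .
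\]
Then $\int\Theta^2\dd y'_I\le C\,2^{w(|I|-1)\sum_{i\in I}j_i/2}$.
\end{lemma}
\begin{proof}
Let $\iota$ be a scalar continuous coordinate of $z$, and let $I_\iota$ be the set of legs in $I$ that contain it. If $I_\iota$ is nonempty, choose $i_\iota\in I_\iota$ with the largest level. Dyadic intervals are nested, so
\[
\int\prod_{i\in I_\iota}U_{j_i}(z_\iota,y'_{i,\iota})\dd z_\iota=\prod_{i\in I_\iota\setminus\{i_\iota\}}U_{j_i}(y'_{i_\iota,\iota},\,y'_{i,\iota}).
\]
The square of the right-hand side has integral $\prod_{i\in I_\iota\setminus\{i_\iota\}}2^{j_i}$. By \eqref{eq:proj}, $\Theta$ is at most $C$ times the product of these expressions over $\iota$, and different $\iota$ involve different coordinates of $y_I'$. Therefore $\int\Theta^2\le C2^{\Lambda}$, where
\[
\Lambda=\sum_\iota\sum_{i\in I_\iota\setminus\{i_\iota\}}j_i
\le\sum_\iota\sum_{\{i,i'\}\subseteq I_\iota}\min(j_i,j_{i'})
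\le w\sum_{\{i,i'\}\subseteq I}\frac{j_i+j_{i'}}2
=\frac{w(|I|-1)}2\sum_{i\in I}j_i .
\]
Here $\{i,i'\}$ ranges over pairs of distinct legs. The second inequality holds because each pair lies in $I_\iota$ for at most $w$ coordinates $\iota$.
\end{proof}

\begin{lemma}\label{lem:diagram}
Suppose $s>w/4$. On $\mathcal E$, every $N\in\mathcal D_k(\hat\mu)$ satisfies
\[
\E\big[(\hat N-N(e))^2\mid\text{pilot sample}\big]\le Cn^{-1-c}.
\]
\end{lemma}
\begin{proof}
Condition on the pilot sample. Write $\hat e^{\,i}_{t_i,j_i}=\Delta_{j_i}e_{t_i}+\zeta_i$, where $\zeta_i(y)=(\mathbb P^i-P)\Delta_{j_i}(y,X_{\Fa(t_i)})$. The $\zeta_i$ are independent and centered. So $\E\hat N$ is the part with $\sum_ij_i\le J$ of the absolutely convergent series
\[
N(e)=\sum_{j_1,\dots,j_l\ge0}\int B\prod_{i=1}^l(\Delta_{j_i}e_{t_i})(y_i)\dd z .
\]
By Lemma~\ref{lem:pilot}, the bias is at most $C\sum_{q>J}(q+1)^{l-1}2^{-sq}\le C(\log n)^kn^{-s\gamma}$.

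Expanding the products in \eqref{eq:Nhat} writes $\hat N-\E\hat N$ as a sum of at most $C(\log n)^k$ terms
\[
S_I=\int B\prod_{i\notin I}(\Delta_{j_i}e_{t_i})(y_i)\prod_{i\in I}\zeta_i(y_i)\dd z,\qquad\emptyset\ne I\subseteq[l],\quad\sum_ij_i\le J .
\]
Fix one of them, let $a_I=\prod_{i\notin I}\|\Delta_{j_i}e_{t_i}\|$, and let
\[
h(y_I')=\int B\prod_{i\notin I}(\Delta_{j_i}e_{t_i})(y_i)\prod_{i\in I}\Delta_{j_i}(y_i,y_i')\dd z .
\]
Then $|h|\le Ca_I\Theta$. The term $S_I$ is the average, over all choices of one observation from each block $i\in I$, of $h$ centered in each of its arguments. Different choices give uncorrelated summands. Centering is an orthogonal projection, so it does not increase the second moment. Since the marginal densities are at most $M$, Lemma~\ref{lem:overlap} gives
\[
\E S_I^2\le\frac{Ca_I^2}{(n')^{|I|}}\int\Theta^2\le\frac{Ca_I^2}{n}\,\big(n^{w\gamma/2-1}\big)^{|I|-1}.
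\]
If $|I|=1$, then $a_I\le C\varepsilon$ because $l\ge2$. If $|I|\ge2$, then $a_I\le C$ and we use $w\gamma/2<1$. Altogether,
\[
\E(\hat N-N(e))^2\le C(\log n)^{2k}\big(n^{-2s\gamma}+\varepsilon^2n^{-1}+n^{w\gamma/2-2}\big).
\]
This is at most $Cn^{-1-c}$ by the choice of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
On $\mathcal E$, Proposition~\ref{prop:expansion} with $\nu=\hat\mu$ and $\E_P\varphi_P=0$ give
\[
\hat\psi-\psi(P)-\Pn\varphi_P=(\mathbb P'-P)\big(\varphi(\hat\mu)-\varphi_P\big)+(\mathbb P'-\Pn)\varphi_P+\sum_{N\in\mathcal D_k(\hat\mu)}\big(\hat N-N(e)\big)+O(\varepsilon^k).
\]
The first term has conditional second moment at most $C\varepsilon^2/n$ by Proposition~\ref{prop:identity}. The second has second moment $\sigma^2(P)\{(n-n_0)^{-1}-n^{-1}\}\le Cn^{-3/2}$. The third is controlled by Lemma~\ref{lem:diagram}, and the fourth is $O(1/n)$. Finally, $|\hat\psi|\le Cn^C$ always, by \eqref{eq:proj}, and $\psi(P)$ and $\varphi_P$ are bounded. So the contribution of $\mathcal E^c$ is exponentially small. All constants are independent of $P$.
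\end{proof}

\begin{remark}
By Proposition~\ref{prop:identity}, $\hat\sigma^2=\mathbb P'\varphi(\hat\mu)^2$ is uniformly consistent for $\sigma^2(P)$. Hence Wald intervals $\hat\psi\pm z\hat\sigma/\sqrt n$ are asymptotically valid, uniformly over the laws in $\PP(s,M)$ with $\sigma^2(P)$ bounded away from zero.
\end{remark}

\subsection{The bound is unattainable at and below the threshold}\label{sec:lower}

We perturb two kernels by the same rapidly oscillating function of their shared coordinates. The data cannot detect the oscillation, but its square has a nonzero average and moves the effect.

Fix $u<v$. Call smooth functions $\alpha(x_{\Fa(u)})$ and $\beta(x_{\Fa(v)})$ \emph{admissible} if $\int\beta\dd x_v=0$ and
\begin{itemize}
\item $\alpha$ does not depend on $x_u$, when $u$ is a continuous parent of $v$;
\item $\int\alpha\dd x_u=0$, otherwise.
\end{itemize}

\begin{lemma}\label{lem:lower}
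Let $u<v$, $v\notin A$ and $s\le d_{uv}/4$. Let $P_0\in\PP_\g$ have a smooth density $p^0$ with $1/M<p^0<M$ and $\|p^0\|_{C^s}<M$, and suppose its kernels at $u$ and $v$ equal one. Suppose that for some admissible $\alpha,\beta$,
\begin{equation}\label{eq:R}
R:=\E_0\Big[F\Big(\one\{u\notin A\}\,\alpha\beta-\E_0[\alpha\beta\mid X_{\Fa(v)}]\Big)\Big]\ne0,
\end{equation}
where $F$ is computed at $P_0$. Then every estimator that is efficient at $P_0$ satisfies \eqref{eq:biased} along some sequence $P^{(n)}\in\PP(s,M)$ whose densities converge uniformly to $p^0$. If $s<d_{uv}/4$, then $|b|$ can be made arbitrarily large.
\end{lemma}

The proof is in Appendix~\ref{apx:asymp}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose a pair $u<v$ that is not exempt and has $d_{uv}=w$. Let $P_0$ be uniform, so that $F=f$. For each vertex $r$, fix a smooth function $\chi_r(x_r)$ with mean zero and variance one. Let $\omega=\chi_u$ if $u$ is a finite-valued parent of $v$, and $\omega=1$ otherwise. Take $\beta=\chi_v$.

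If $u$ is nested in $v$, then $u\in T$. Take $A=\{u\}$, $\alpha=\omega$ and $f=\alpha\beta$. Since $\alpha\beta$ is a function of $x_{\Fa(v)}$, we get $R=-\E_0[\alpha^2\beta^2]=-1$.

If $u$ is not nested in $v$, choose $t\in\Fa(u)\setminus\Fa(v)$, with $t=u$ unless $u\in\Pa(v)$. Take $A=\emptyset$, $\alpha=\chi_t\omega$ and $f=(1+\alpha)\beta$. Then $\E_0[\alpha\beta\mid X_{\Fa(v)}]=0$, so $R=\E_0[(1+\alpha)\alpha\beta^2]=1$.

In both cases $\alpha$ and $\beta$ are admissible, and Lemma~\ref{lem:lower} applies.
\end{proof}

\section{Individual effects and examples}\label{sec:single}

\subsection{Effects on a single outcome}

Fix an outcome $Y$ and treatments $A\subseteq V\setminus\{Y\}$. Let $\tau$ be the estimand \eqref{eq:psi} with $f=y(x_Y)\prod_{u\in A}q_u(x_u)$. Here $y$ is bounded, the $q_u$ are bounded densities, and none of these functions is almost everywhere constant. This includes $\E[y(X_Y)\mid\mathrm{do}(X_A=a)]$ for finite treatments.

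Call a directed path \emph{open} if none of its vertices after the first is in $A$. Paths of length zero are allowed. A pair $u<v$ is \emph{active} if $v\notin A$, there is an open path from $v$ to $Y$, and one of the following holds.
\begin{enumerate}
\item[(a)] $u\in A$, and there is an open path from $u$ to $v$.
\item[(b)] $u\notin A$, and there is $t\in\Fa(u)\setminus\Fa(v)$, with $t=u$ unless $u\in\Pa(v)$, such that $t\in A$ or some open path from $t$ to $Y$ avoids $\Fa(v)$.
\end{enumerate}
Let $w_-$ be the largest $d_{uv}$ over active pairs, or zero if there are none. Let $w_+=w(\g_{\An(Y)},A\cap\An(Y))$, where $\g_{\An(Y)}$ is the subgraph induced by $\An(Y)$.

\begin{corollary}[One effect]\label{cor:single}
A uniformly efficient estimator of $\tau$ exists if $s>w_+/4$, and does not exist if $s\le w_-/4$. If $s<w_-/4$, there is a smooth law such that no estimator efficient at that law is uniformly root-$n$ consistent. If $Y$ is a child of every other vertex, then $w_-=w_+$.
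\end{corollary}

\begin{corollary}[All effects on one outcome]\label{cor:outcome}
Fix $Y$. Uniformly efficient estimators of $\tau$ exist for all choices of $A$, $y$ and $(q_u)$ if and only if
\[
s>\tfrac14\max\{d_{uv}:u,v\in\An(Y),\ u\ne v\},
\]
where the maximum of the empty set is zero. When this fails, it fails for a point intervention.
\end{corollary}

Both corollaries are proved in Appendix~\ref{apx:graph}.

\begin{remark}
Suppose, as in \citet{guo2022}, that the DAG is known only up to a maximally oriented partially directed acyclic graph, and that the effect is identified from it \citep{perkovic2020}. All DAGs in the class then have the same model $\PP(s,M)$ and the same functional $\tau$. So the estimator may be built from any of them, in particular from one with the smallest $w_+$.
\end{remark}

\subsection{Examples}

Treatments are binary in all four examples.

\paragraph{Adjustment.} For $O\to A\to Y$ and $O\to Y$, we have $w_-=w_+=d_O$. This recovers the known threshold $d_O/4$ for a common smoothness exponent \citep{robins2009,liu2017}. If $O$ is split into two independent confounders $O_1$ and $O_2$, as in the closing example of \citet{guo2022}, the threshold does not change. So that independence can be exploited with no further smoothness.

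\paragraph{A mediator.} For $A\to S\to Y$, the pair $(S,Y)$ is active and $w_-=w_+=d_S$. The mean of the treated outcomes is uniformly root-$n$ consistent without any smoothness. Attaining the smaller variance promised by the mediator requires $s>d_S/4$. Thus the thresholds for root-$n$ consistency and for efficiency can differ.

\paragraph{Many confounders.} Take scalar variables with $O_i\to I_i\to A$ and $O_i\to Y$ for $i=1,\dots,K$, and $A\to Y$. Every valid adjustment set contains at least $K$ variables, so the adjustment theory asks for $s>K/4$. Estimating the kernel of $Y$ faster than $n^{-1/4}$ requires $s>K/2$. But $w_+=1$, so $s>1/4$ suffices for full efficiency, for every $K$.

\paragraph{Sequential treatments.} Take states $S_1,\dots,S_{K+1}\in[0,1]^r$, treatments $A_1,\dots,A_K$ and outcome $Y=S_{K+1}$. If each variable may depend on the whole past, the exact threshold for the joint intervention is $Kr/4$. Under the Markov structure $\Pa(A_i)=\{S_i\}$ and $\Pa(S_{i+1})=\{S_i,A_i\}$, it is $r/4$ for every horizon $K$. In both cases the maximum is attained by the active pair $(A_K,Y)$.

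\section{Discussion}

In any causal DAG, the semiparametric bound can be attained for all interventional means exactly when the smoothness exceeds a quarter of the overlap width. The estimator involves interactions among many kernels, yet Lemma~\ref{lem:overlap} shows that none of them is harder than the hardest pair, and Lemma~\ref{lem:lower} shows that the hardest pair is a real obstruction.

Several questions remain. For a single effect we have determined the threshold only when $w_-=w_+$; in other graphs Corollary~\ref{cor:single} brackets it. We have used one smoothness exponent for the whole density, and the threshold for kernels of unequal smoothness is open. So is the smallest variance attainable below the threshold when root-$n$ estimation is still possible, as in the mediator example. Finally, the constants in Theorem~\ref{thm:main}(i) grow with the graph, and a practical implementation would need far fewer diagrams than our construction uses.

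\appendix

\section{Proofs for asymptotic results}\label{apx:asymp}

\subsection{Proof of Lemma~\ref{lem:pilot}}

Let $\mathcal E=\{\|\tilde p-\Pi_{j_0}p\|\le\varepsilon\}$. There are at most $C2^{dj_0}$ cells, each consisting of a cube and a value of the finite variables. On each cell, $\tilde p-\Pi_{j_0}p$ is a linear combination of at most $C$ rescaled Legendre products, which are bounded by $C$. Each coefficient is a centered average of $n_0$ independent variables bounded by $C2^{dj_0}$. By Hoeffding's inequality and a union bound,
\[
P(\mathcal E^c)\le C2^{dj_0}\exp\big(-cn_02^{-2(d+s)j_0}\big)\le Cn\exp(-cn^{1/4}).
\]
On $\mathcal E$, \eqref{eq:proj} gives $\|\tilde p-p\|\le C\varepsilon$. So $\hat p=\tilde p$ for $n\ge C$, and $\|e_t\|\le C\varepsilon$. For $j<j_0$ this yields $\|\Delta_je_t\|\le C\varepsilon$. The marginal $\hat\mu_t$ lies in the range of $\Pi_{j_0}$. Hence for $j\ge j_0$ we have $\Delta_je_t=\Delta_j\mu_t$, of norm at most $C2^{-sj}$, and $e_t-\Pi_je_t=\mu_t-\Pi_j\mu_t$, which tends to zero uniformly. \qed

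\subsection{Proof of Lemma~\ref{lem:lower}}

In this proof, constants may also depend on $P_0$, $\alpha$, $\beta$ and $f$. Write $\varphi_0=\varphi_{P_0}$.

\paragraph{The perturbations.} Let $x_S\in[0,1]^{d_{uv}}$ denote the continuous coordinates of $\Fa(u)\cap\Fa(v)$. Note that $d_{uv}\ge1$ since $s>0$. Let $\xi$ be a smooth function with compact support in $(0,1)^{d_{uv}}$, with $\int\xi^2=1$ and with integral zero in each coordinate separately. For a constant $\eta>0$, put $\delta=\eta n^{-1/4}$, $K=\lceil n^{1/d_{uv}}\rceil$ and $N=K^{d_{uv}}\ge n$. For $i\in\{0,\dots,K-1\}^{d_{uv}}$ let $\xi_i(x_S)=\xi(Kx_S-i)$. For $\lambda\in\{-1,1\}^N$ let
\[
\xi_\lambda=\sum_i\lambda_i\xi_i,\qquad h_u=\delta\xi_\lambda\alpha,\qquad h_v=\delta\xi_\lambda\beta .
\]
The $\xi_i$ have disjoint supports, so $\xi_\lambda^2$ does not depend on $\lambda$.

The function $\xi_\lambda$ does not involve $x_v$, and it involves $x_u$ only when $u$ is a continuous parent of $v$. Admissibility therefore gives $\int h_u\dd x_u=\int h_v\dd x_v=0$. For large $n$, let $P_\lambda\in\PP_\g$ be obtained from $P_0$ by using the kernels $1+h_u$ and $1+h_v$ at $u$ and $v$. Its density is $p^\lambda=p^0(1+h_u)(1+h_v)$, and $\|p^\lambda-p^0\|\le C\delta$. Also
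\[
\|\delta\xi_\lambda\|_{C^s}\le C\delta K^s\le C\eta\,n^{s/d_{uv}-1/4}.
\]
Since $\|h h'\|_{C^s}\le C\|h\|_{C^s}\|h'\|_{C^s}$, all $P_\lambda$ lie in $\PP(s,M)$ for large $n$. This holds for small $\eta$ if $s=d_{uv}/4$, and for every $\eta$ if $s<d_{uv}/4$.

\paragraph{Contiguity.} Write $p^\lambda/p^0=1+\sum_i\lambda_ia_i+a_*$, where $a_i=\delta\xi_i(\alpha+\beta)$ and $a_*=\delta^2\xi_\lambda^2\alpha\beta$. Since $p^\lambda$ integrates to one,
\[
\int\frac{p^\lambda p^{\lambda'}}{p^0}=1+\E_0a_*^2+\sum_i\Big\{\lambda_i\lambda_i'\E_0a_i^2+(\lambda_i+\lambda_i')\E_0[a_ia_*]\Big\}.
\]
Here $\E_0a_*^2\le C\delta^4$. For independent uniform $\lambda$ and $\lambda'$, the $N$ terms in braces are independent, centered and bounded by $C\delta^2/N$. Let $\bar P_n$ be the average of $P_\lambda^{\otimes n}$ over $\lambda$. By $1+x\le e^x$ and Hoeffding's lemma,
\[
\int\Big(\frac{\mathrm d\bar P_n}{\mathrm dP_0^{\otimes n}}\Big)^2\mathrm dP_0^{\otimes n}
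=\E_{\lambda,\lambda'}\Big(\int\frac{p^\lambda p^{\lambda'}}{p^0}\Big)^n
\le\exp\big(Cn\delta^4+Cn^2\delta^4/N\big)\le\exp(C\eta^4).
\]
By the Cauchy--Schwarz inequality, events whose probability tends to zero under $P_0^{\otimes n}$ also do so under $\bar P_n$.

\paragraph{The shift in the effect.} Since $v\notin A$,
\begin{align*}
\psi(P_\lambda)-\psi(P_0)&=\E_0\big[F\big(h_v+\one\{u\notin A\}(h_u+h_uh_v)\big)\big],\\
\E_\lambda\varphi_0&=\E_0[\varphi_0(h_u+h_v+h_uh_v)].
\end{align*}
The functions $h_u$ and $h_v$ are scores at $P_0$. So $\E_0[\varphi_0h_v]=\E_0[Fh_v]$ and $\E_0[\varphi_0h_u]=\one\{u\notin A\}\E_0[Fh_u]$, and the linear terms cancel:
\[
b_n:=\sqrt n\,\big(\psi(P_\lambda)-\psi(P_0)-\E_\lambda\varphi_0\big)=\eta^2\,\E_0\big[(\one\{u\notin A\}F-\varphi_0)\,\alpha\beta\,\xi_\lambda^2\big].
\]
This does not depend on $\lambda$. The function $\xi_\lambda^2$ is bounded, has period $1/K$ in each coordinate and has mean one. By the Riemann--Lebesgue lemma for periodic functions,
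\[
b_n\to\eta^2\,\E_0\big[(\one\{u\notin A\}F-\varphi_0)\,\alpha\beta\big].
\]
The product $\alpha\beta$ is a function of $X_{[v]}$ with conditional mean zero given $X_{[v-1]}$. It is therefore orthogonal to the terms of \eqref{eq:eif} indexed by vertices before $v$, and to $\E_0[F\mid X_{\Pa(v)}]$. It is also orthogonal to the terms indexed by vertices after $v$, which have conditional mean zero given $X_{[v]}$. Hence $\E_0[\varphi_0\alpha\beta]=\E_0\big[F\,\E_0[\alpha\beta\mid X_{\Fa(v)}]\big]$, and $b_n\to\eta^2R$.

\paragraph{Conclusion.} Let $\hat\psi$ be efficient at $P_0$, and put $D_n=\sqrt n\,(\hat\psi-\psi(P_0)-\Pn\varphi_0)$. There are $\epsilon_n\to0$ with $P_0^{\otimes n}(|D_n|>\epsilon_n)\to0$. Then $\bar P_n(|D_n|>\epsilon_n)\to0$, so we can choose $\lambda_n$ such that $D_n\to0$ in probability under $P^{(n)}:=P_{\lambda_n}$. Now
\[
\sqrt n\,\big(\hat\psi-\psi(P^{(n)})\big)=D_n+\sqrt n\,(\Pn-P^{(n)})\varphi_0-b_n .
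\]
Since $\varphi_0$ is bounded and $p^{\lambda_n}\to p^0$ uniformly, the middle term converges in law to $\mathcal N(0,\sigma^2(P_0))$. This proves \eqref{eq:biased} with $b=-\eta^2R$. \qed

\section{Proofs for graphical results}\label{apx:graph}

\subsection{Proof of Lemma~\ref{lem:forest}}

(i) Let $u<v$ with $d_{uv}>w$. Then the pair is exempt, so $u$ is nested in $v$ and $d(\Fa(u))=d_{uv}>w$. That is, $u\prec v$.

(ii) If $u\prec r$, then $u<r$ and $d_{ur}>w$. So the pair is exempt and $u\notin T$. It follows that $u\prec r\in U$ implies $u\in U$. Every element of $U$ lies below or equals some element of $\max U$. If $u\preceq r$ and $u\preceq r'$ for distinct $r,r'\in\max U$, then $u$ is not maximal in $U$, so $u\prec r$ and $u\prec r'$. This gives $d_{rr'}\ge d(\Fa(u))>w$, which contradicts (i). \qed

\subsection{Proof of Corollary~\ref{cor:single}}

\paragraph{Sufficiency.} The functional $\tau$ depends only on the kernels of the vertices in $\An(Y)$, and treatments outside $\An(Y)$ can be dropped. Its derivative along the scores of those vertices is the same as in the marginal model, and its derivative along all other scores is zero. So its efficient influence function is the one for $\g_{\An(Y)}$. The law of $X_{\An(Y)}$ belongs to the class $\PP(s,M)$ of that graph. Now apply Theorem~\ref{thm:main}(i) with $T=A\cap\An(Y)$.

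\paragraph{Necessity.} We verify \eqref{eq:R} for every active pair $u<v$. Choose smooth functions $\chi_r(x_r)$ with mean zero and variance one, such that $\int y\chi_Y\ne0$ and $\int q_r\chi_r\ne0$ for $r\in A$. Given a set $E_0$ of edges and a small $\theta>0$, define $P_0$ as follows. A vertex with no incoming edge in $E_0$ is a \emph{root} and has kernel one. Every other vertex has kernel
\[
p_r=1+\theta\,\chi_r\prod_{r':\,(r'\to r)\in E_0}\chi_{r'} .
\]
For small $\theta$, the density meets the strict bounds in Lemma~\ref{lem:lower}. Roots are independent and uniform. In each case below, $u$, $v$ and all treatments are roots, so $F=f$. Let $\pi$ be an open path from $v$ to $Y$, of length $\ell$, and put $\kappa=\theta^{\ell}\int y\chi_Y\ne0$. When $\pi$ is a connected component of $E_0$, we have $\E_0[y\chi_v]=\kappa$.

\emph{Case (a).} Take a shortest open path from $u$ to $v$. Let $z$ be its penultimate vertex, and let $\ell'$ be the length of its part from $u$ to $z$. Then $z$ is the only parent of $v$ on this path. Let $E_0$ consist of the part from $u$ to $z$ together with $\pi$. These two pieces have no common vertex. Take $\beta=\chi_v$. If $u$ is a continuous parent of $v$, take $\alpha=1$, which gives $R=-\E_0[f\chi_v]=-\kappa$. Otherwise take $\alpha=\chi_u$. The chain from $u$ to $z$ has uniform marginals and symmetric transition kernels, so
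\[
\E_0[\chi_u\mid X_{\Fa(v)}]=\theta^{\ell'}\chi_z,\qquad\E_0[\chi_z\mid X_u]=\theta^{\ell'}\chi_u .
\]
Therefore $R=-\theta^{2\ell'}\kappa\int q_u\chi_u\ne0$.

\emph{Case (b).} Let $\omega=\chi_u$ if $u$ is a finite-valued parent of $v$, and $\omega=1$ otherwise. The functions $\alpha=\chi_t\omega$ and $\beta=\chi_v\omega$ are admissible. We will choose $E_0$ so that all of $\Fa(v)\cup\{t\}$ are roots. Then $\E_0[\alpha\beta\mid X_{\Fa(v)}]=0$ and $R=\E_0[f\chi_t\chi_v\omega^2]$.

If $t\in A$, take $E_0=\pi$. Then $R=\kappa\int q_t\chi_t\ne0$.

If $t\notin A$, let $\pi'$ be an open path from $t$ to $Y$ that avoids $\Fa(v)$. Let $E_0$ consist of $\pi'$ and the part of $\pi$ up to its first vertex on $\pi'$. That vertex is not $v$, which is not on $\pi'$, and it is not $t$, since $t<v$. So $E_0$ is a tree directed towards $Y$ whose leaves are $t$ and $v$. Given the roots, $y(X_Y)$ has conditional mean $\int y+\kappa'\chi_t\chi_v$, where $\kappa'=\theta^{|E_0|-1}\int y\chi_Y$. Hence $R=\kappa'\ne0$.

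Lemma~\ref{lem:lower} now gives both negative statements.

\paragraph{Equality.} The two directions just proved imply $w_-\le w_+$. Suppose $Y$ is a child of every other vertex, and let $u<v$ be a pair that is not exempt for $T=A$. If one of the two vertices, say $r$, is in $A$, then $d_{uv}\le d(\Fa(r))=d_{rY}$, and $(r,Y)$ is active by (a). Otherwise $u$ is not nested in $v$, so $v\ne Y$. Choose $t\in\Fa(u)\setminus\Fa(v)$, with $t=u$ unless $u\in\Pa(v)$. The edge $t\to Y$ is an open path that avoids $\Fa(v)$, so the pair is active by (b). Hence $w_+\le w_-$. \qed

\subsection{Proof of Corollary~\ref{cor:outcome}}

For every $A$, $w_+$ is at most the stated maximum, so sufficiency follows from Corollary~\ref{cor:single}. For necessity, it is enough to show that each pair $u<v$ in $\An(Y)$ with $d_{uv}\ge1$ is active for some singleton $A$. If $u$ is an ancestor of $v$, take $A=\{u\}$; then (a) holds. Otherwise $u\notin\Fa(v)$, so $u$ and $v$ have a common parent $z$. Take $A=\{z\}$. Directed paths from $u$ or $v$ to $Y$ are open because $z<u$. A directed path from $u$ to $Y$ avoids $\Fa(v)$ because $u$ is not an ancestor of $v$. So (b) holds with $t=u$. \qed

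\end{document}
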